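\documentclass[12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\PAPR}{PAPR}
\DeclareMathOperator{\ZRM}{ZRM}

\begin{document}

\title{Quaternary Constant-Amplitude Codes\\ by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multicode code-division multiple access (MC-CDMA), a code has constant amplitude if each of its words produces a signal with peak-to-average power ratio (PAPR) $1$. Schmidt showed that, for $0\le t<m/2$, the quaternary Delsarte--Goethals code $\DG(t,m)$ has a constant-amplitude subcode of length $2^m$, rate $(t+2)m/2^m$, and minimum Lee distance at least $2^m-2^{t+\lfloor m/2\rfloor}$. The hard step is to show that a quarter of the underlying symmetric matrices are nonsingular. He did this by counting roots of cubics when $t=1$, and by appealing to the complete rank distribution in general. We replace both arguments by one short double count. It treats all $m$ and $t$ alike and raises the proportion to one third, the best possible constant. Beyond basic properties of finite fields, it uses only that an alternating form has even rank.
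\end{abstract}


\section{Introduction}

\IEEEPARstart{A}{ multicode} CDMA transmitter modulates the $2^m$ rows of a Walsh--Hadamard matrix and sends their sum. The peak power of this sum can be $2^m$ times its average power, which is costly for the amplifier. One remedy is to use only modulating words whose signals have constant amplitude, and to choose these words far apart so that errors can be corrected. Paterson \cite{Paterson} developed this approach for binary codes, where it requires $m$ to be even.

Schmidt \cite{Schmidt} constructed quaternary constant-amplitude codes for every $m$. His paper culminates in a family of subcodes of the Delsarte--Goethals codes $\DG(t,m)$, and this is the result that we reprove. The code $\DG(t,m)$ is a union of cosets indexed by a space $\M(t,m)$ of $2^{(t+1)m}$ binary symmetric matrices. The result says that at least $2^{(t+1)m-2}$ of these matrices are nonsingular, and that their cosets form a code with the parameters given in the abstract. The case $t=1$ is \cite[Thm.~6.5 and Construction~6.6]{Schmidt}, and the general case is stated there in a note added in proof.

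The proof for $t=1$ in \cite{Schmidt} reduces the problem to a cubic equation. It distinguishes cases according to the coefficients and the parity of $m$, and quotes the number of cubics $x^3+x+c$ without a root. For general $t$, the note invokes the complete rank distribution of $\M(t,m)$, from which the bound still has to be extracted. Such distributions are derived in \cite{SchmidtEven} and \cite{SchmidtSchemes} with the help of association schemes, following Delsarte and Goethals \cite{DG}. The recent preprint \cite[Sec.~4.1]{Twists} also counts nonsingular forms in these spaces, using the ranks of evaluation maps on subspaces.

Our argument needs no information about the individual ranks. To each matrix we attach a subspace of one fixed set of $2^{m+1}$ vectors. For a singular matrix this subspace contains at least three nonzero vectors, while a given nonzero vector serves at most a fraction $2^{-m}$ of the matrices. Hence fewer than two thirds of the matrices are singular.

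Two ideas are borrowed. Turning a binary symmetric matrix into an alternating one, by means of the outer product of its diagonal with itself, is a device of Calderbank, Cameron, Kantor, and Seidel \cite{CCKS}. A related parity theorem for the diagonal is discussed in \cite{Aliabadi}. Counting the vectors in radicals of even dimension is the idea behind the bound on the number of bent components of a quadratic almost perfect nonlinear function \cite{Nyberg}, \cite{BCCL}. To our knowledge, these ideas have not been combined to count nonsingular matrices in $\M(t,m)$. Lemmas~\ref{lem:fourier} and~\ref{lem:rank} are standard and rest on the same ideas as their counterparts in \cite{Schmidt}. We prove them so that no step is left to a citation.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:forms} relates the PAPR and the Lee weight of a word to the rank of a matrix. Section~\ref{sec:DG} contains the double count and the main theorem, and Section~\ref{sec:final} shows that the estimates are sharp.


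\section{System Model and Problem Statement}
\label{sec:model}

Write $n:=2^m$ and $F:={\rm GF}(2)$. A quaternary \emph{word} of length $n$ is a function $f:F^m\to\Z_4$. The Walsh--Hadamard matrix has entries $(-1)^{u\cdot x}$ for $x,u\in F^m$, so the signal carrying $f$ is the Fourier transform
\[
\widehat f(u):=\sum_{x\in F^m}i^{f(x)}(-1)^{u\cdot x},\quad u\in F^m,
\]
where $i^2=-1$. We put
\[
\PAPR(f):=\frac1n\max_{u}|\widehat f(u)|^2.
\]
The word $f$ is \emph{bent} if $|\widehat f(u)|^2=n$ for all $u$, and then $\PAPR(f)=1$. The elements $0,1,2,3$ of $\Z_4$ have Lee weights $0,1,2,1$, which gives
\begin{equation}
\label{eqn:lee}
\wt_L(f)=\sum_x\big(1-\Re i^{f(x)}\big)=n-\Re\widehat f(0).
\end{equation}
The Lee distance between $f$ and $g$ is $\wt_L(f-g)$.

A \emph{constant-amplitude code} is a set of words with PAPR equal to $1$. The \emph{rate} of a code with $N$ words is $(\log_2N)/n$. The problem is to make both the rate and the minimum Lee distance large.


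\section{$\Z_4$-Valued Quadratic Forms}
\label{sec:forms}

We identify a symmetric $m\times m$ matrix $B$ over $F$ with the bilinear form $B(x,y)=xBy^T$. Its kernel is denoted by $\rad(B)$. Reading the entries of $x$ and $B$ as the integers $0$ and $1$, define the \emph{$\Z_4$-valued quadratic form} \cite{Brown}
\[
Q_B(x):=xBx^T \bmod 4.
\]
Since $B$ is symmetric, $xBx^T \bmod 4$ depends only on the integer vector $x$ modulo $2$. Hence $Q_B(x+y)=Q_B(x)+Q_B(y)+2B(x,y)$ for $x,y\in F^m$.

Let $\ZRM(1,m)$ be the set of the $4n$ words $x\mapsto\epsilon+2u\cdot x$ with $\epsilon\in\Z_4$ and $u\in F^m$. The coset
\[
\C(B):=Q_B+\ZRM(1,m)
\]
consists precisely of the words $f$ that satisfy
\begin{equation}
\label{eqn:polar}
f(x+y)-f(x)-f(y)+f(0)=2B(x,y)\quad\text{for all $x,y\in F^m$}.
\end{equation}
Indeed, (\ref{eqn:polar}) says that $f-Q_B-f(0)$ is additive, and the additive maps $F^m\to\Z_4$ are the maps $x\mapsto 2u\cdot x$. By (\ref{eqn:polar}), different matrices give disjoint cosets, and $\C(B)-\C(B')=\C(B+B')$.

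\begin{lemma}
\label{lem:fourier}
Let $f\in\C(B)$, $u\in F^m$, and $k:=\dim\rad(B)$. Then either $\widehat f(u)=0$, or
\[
|\widehat f(u)|^2=2^{m+k}\quad\text{and}\quad
\max\big\{|\Re\widehat f(u)|,|\Im\widehat f(u)|\big\}=2^{\lfloor(m+k)/2\rfloor}.
\]
If $B$ is nonsingular, then $f$ is bent.
\end{lemma}
\begin{IEEEproof}
Adding $2u\cdot x$ to $f$ keeps it in $\C(B)$, so we may take $u=0$. By (\ref{eqn:polar}),
\[
|\widehat f(0)|^2=\sum_{x,y}i^{f(x+y)-f(y)}
=\sum_x i^{f(x)-f(0)}\sum_y(-1)^{B(x,y)}
=n\sum_{x\in\rad(B)}i^{f(x)-f(0)}.
\]
Again by (\ref{eqn:polar}), the last summand is a character of $\rad(B)$. The last sum is therefore $0$ or $2^k$, and it is $1$ if $k=0$.

Finally, suppose that integers $v,w$ satisfy $v^2+w^2=2^{m+k}$. If a sum of two squares is divisible by $4$, both squares are even. So $v$ and $w$ can be halved $\lfloor(m+k)/2\rfloor$ times, after which the sum of their squares is $1$ or $2$ and the larger absolute value is $1$.
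\end{IEEEproof}


\section{Codes From Quaternary Delsarte--Goethals Codes}
\label{sec:DG}

Identify $F^m$ with the field $E:={\rm GF}(2^m)$ by choosing a basis, and let $\tr:E\to F$ be the trace. We use that squaring is an additive bijection of $E$, that $\tr(x^2)=\tr(x)$, and that the form $\tr(xy)$ is nondegenerate.

Fix an integer $t$ with $0\le t<m/2$. For $a=(a_0,\dots,a_t)\in E^{t+1}$ put
\begin{align*}
L_a(x)&:=a_0x+\sum_{j=1}^t\Big(a_jx^{2^j}+(a_jx)^{2^{m-j}}\Big),\\
B_a(x,y)&:=\tr\big(yL_a(x)\big)=\tr\Big(a_0xy+\sum_{j=1}^ta_j\big(x^{2^j}y+xy^{2^j}\big)\Big).
\end{align*}
Thus $B_a$ is a symmetric bilinear form, it depends additively on $a$, and $\rad(B_a)=\ker L_a$. Throughout, $s$ denotes the square root of $a_0$. It also depends additively on $a$, and
\begin{equation}
\label{eqn:diag}
B_a(x,x)=\tr(a_0x^2)=\tr(sx).
\end{equation}

\begin{definition}[\cite{Hammons}, \cite{Schmidt}]
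Let $\M(t,m):=\{B_a:a\in E^{t+1}\}$. The \emph{quaternary Delsarte--Goethals code} $\DG(t,m)$ is the union of the cosets $\C(B)$ with $B\in\M(t,m)$.
\end{definition}

\begin{lemma}
\label{lem:rank}
If $a\ne0$, then $\dim\rad(B_a)\le 2t$. In particular, $|\M(t,m)|=n^{t+1}$.
\end{lemma}
\begin{IEEEproof}
For $x\in E$ we have
\[
L_a(x)^{2^t}=(a_0x)^{2^t}+\sum_{j=1}^t\Big(a_j^{2^t}x^{2^{t+j}}+(a_jx)^{2^{t-j}}\Big).
\]
The right-hand side is a nonzero polynomial of degree at most $2^{2t}$, so it has at most $2^{2t}$ roots. Since $2t<m$, it follows that $B_a\neq0$, and so $a\mapsto B_a$ is injective.
\end{IEEEproof}

\begin{corollary}
\label{cor:distance}
The minimum Lee distance of $\DG(t,m)$ is at least $2^m-2^{t+\lfloor m/2\rfloor}$.
\end{corollary}
\begin{IEEEproof}
The difference of two distinct codewords is a nonzero word in some $\C(B_a)$. If $a=0$, its Lee weight is $n$ or $2n$. If $a\ne0$, apply (\ref{eqn:lee}) and Lemma~\ref{lem:fourier} with $k\le 2t$.
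\end{IEEEproof}

We now come to the double count.

\begin{theorem}
\label{thm:count}
The set $\M(t,m)$ contains at least $(n+1)n^t/3$ nonsingular matrices.
\end{theorem}
\begin{IEEEproof}
Regard $F$ as a subfield of $E$, and for $a\in E^{t+1}$ put
\[
R_a:=\big\{(x,\xi)\in E\times F:\ L_a(x)=\xi s,\ \ \tr(sx+\xi)=\xi\big\}.
\]

\emph{Step 1: If $B_a$ is singular, then $R_a$ has at least three nonzero elements.}
On $E\times E$ consider the linear form $\lambda(x,\xi):=\tr(sx+\xi)$ and the bilinear form
\[
A\big((x,\xi),(y,\eta)\big):=B_a(x,y)+\tr(\xi\eta)+\lambda(x,\xi)\lambda(y,\eta).
\]
By (\ref{eqn:diag}), $A$ takes the value $\lambda+\lambda^2=0$ on the diagonal. So $A$ is alternating on a space of dimension $2m$, and its radical has even dimension. Writing $\lambda$ for $\lambda(x,\xi)$, we have
\[
A\big((x,\xi),(y,\eta)\big)=\tr\big(y(L_a(x)+\lambda s)\big)+\tr\big(\eta(\xi+\lambda)\big),
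\]
so this radical is exactly $R_a$. If $L_a(x)=0$ with $x\ne0$, then $\tr(sx)=B_a(x,x)=0$ and $(x,0)\in R_a$. Hence $\dim R_a\ge2$.

\emph{Step 2: A nonzero pair $(x,\xi)\in E\times F$ lies in $R_a$ for at most $n^t$ values of $a$.}
Once $a_1,\dots,a_t$ are fixed, the condition $L_a(x)=\xi s$ is an equation for $s$ of the form
\[
xs^2+\xi s=c.
\]
If $x=0$ or $\xi=0$, it has only one solution, and we are done. Otherwise it has at most two, so the $F$-space $H:=\{a:L_a(x)=s\}$ has at most $2n^t$ elements. The affine function $a\mapsto\tr(sx+1)$ on $H$ vanishes at $(x^{-2},0,\dots,0)\in H$. It therefore equals $1$ on at most half of $H$, as required.

There are $2n-1$ nonzero pairs. By the two steps, at most $(2n-1)n^t/3$ of the $n^{t+1}$ matrices $B_a$ are singular.
\end{IEEEproof}

The main theorem follows.

\begin{theorem}
\label{thm:main}
Let $m\ge2$ and $0\le t<m/2$. Then $\M(t,m)$ contains more than $2^{(t+1)m-2}$ nonsingular matrices. For any choice of $2^{(t+1)m-2}$ of them, the union of their cosets $\C(B)$ is a constant-amplitude subcode of $\DG(t,m)$ with length $2^m$, rate $(t+2)m/2^m$, and minimum Lee distance at least $2^m-2^{t+\lfloor m/2\rfloor}$.
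\end{theorem}
\begin{IEEEproof}
The first claim follows from Theorem~\ref{thm:count}, since $(n+1)n^t/3>n^{t+1}/4$. The union has $4n\cdot n^{t+1}/4=2^{(t+2)m}$ words. They are bent by Lemma~\ref{lem:fourier}, and Corollary~\ref{cor:distance} bounds their distances.
\end{IEEEproof}

For $t=0$ and every $m\ge1$, Lemma~\ref{lem:rank} shows that all nonzero matrices in $\M(0,m)$ are nonsingular. Taking $2^{m-1}$ of them gives the Kerdock subcode of rate $(2m+1)/2^m$ in \cite[Construction~6.4]{Schmidt}.


\section{Final Remarks}
\label{sec:final}

The proof of Theorem~\ref{thm:main} is complete, and nothing below is needed for it. We add three remarks on sharpness and scope.

First, for $t=1$ the double count is exact enough to recover the precise number obtained in the proof of \cite[Thm.~6.5]{Schmidt}. The subspace $\ker L_a\times\{0\}$ has index at most $2$ in $R_a$, and $\dim R_a$ is even. So, by Lemma~\ref{lem:rank}, for $a\ne0$ the set $R_a$ has exactly three nonzero elements if $B_a$ is singular, and none otherwise. Let $x\ne0$. The pair $(x,0)$ lies in exactly $n$ of the sets $R_a$. So does $(x,1)$: with $y^2:=a_1x^3$, the equation $L_a(x)=s$ becomes $(sx)^2+sx=y^2+y$, which has two solutions $y$ for each of the $n/2$ values of $s$ with $\tr(sx+1)=1$. Put $\delta:=m\bmod 2$. Then $(0,1)$ lies in $\delta n$ of the sets $R_a$, and $R_0$ has $n-1+\delta n$ nonzero elements. Hence there are $(2n-1)(n-1)/3$ nonzero singular matrices, and
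\[
\frac{(n-1)(n+4)}{3}
\]
nonsingular ones. In particular, no constant larger than $1/3$ works for all $m$ and $t$. Table~\ref{tab:counts} compares some values. Its last row uses that $\M(2,5)$ consists of all symmetric $5\times5$ matrices, among which the nonsingular ones are counted in \cite{MacWilliams}.

\begin{table}[t]
\centering
\caption{Nonsingular Matrices in $\M(t,m)$}
\label{tab:counts}
\begin{tabular}{c|c|c|c|c}
\hline
$m$ & $t$ & needed & Theorem~\ref{thm:count} & exact\\\hline\hline
3 & 1 & 16 & 24 & 28\\
4 & 1 & 64 & 91 & 100\\
5 & 1 & 256 & 352 & 372\\
5 & 2 & 8192 & 11264 & 13888\\\hline
\end{tabular}
\end{table}

Second, the distance stated in \cite{Schmidt} is the one inherited from $\DG(t,m)$, which for a subcode is a lower bound, as in Theorem~\ref{thm:main}. Equality does hold whenever at least two cosets are used. To see this we quote the following bound (\cite{SchmidtEven}, restated in \cite[Thm.~2.2]{LLTZ}). Let $d\le m$ be odd, and let $Y$ be a set of symmetric $m\times m$ matrices over $F$ whose pairwise differences have rank at least $d$. Then $|Y|\le2^{m(m-d+2)/2}$ for odd $m$, and $|Y|\le 2^{(m+1)(m-d+1)/2}$ for even $m$.

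For $t\ge1$, take $d=m-2t+2$ if $m$ is odd and $d=m-2t+1$ if $m$ is even. The bound is then $2^{mt}$ or $2^{(m+1)t}$, respectively, which is less than $2^{(t+1)m-2}$. So two of the chosen matrices have a difference $B$ with $m-d<k\le 2t$, where $k:=\dim\rad(B)$. This gives $\lfloor(m+k)/2\rfloor=t+\lfloor m/2\rfloor$. For $t=0$, any two of the chosen matrices have this last property. Since $\widehat{Q_B}$ is not identically zero, some $f\in\C(B)$ has $\widehat f(0)\ne0$. Adding a constant to $f$ multiplies $\widehat f(0)$ by an arbitrary power of $i$. By Lemma~\ref{lem:fourier} and (\ref{eqn:lee}), $\C(B)$ thus contains a word of Lee weight $2^m-2^{t+\lfloor m/2\rfloor}$, and every word of $\C(B)$ is a difference of two codewords.

Third, the proof of Theorem~\ref{thm:count} does not depend on the particular terms involving $a_1,\dots,a_t$. It uses only that they range over an additive group of alternating forms. By (\ref{eqn:diag}), every $F$-space of symmetric matrices that contains $\M(0,m)$ is the direct sum of $\M(0,m)$ and such a group. In every space of this kind, therefore, more than a third of the matrices are nonsingular.


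\end{document}
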